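\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\title{Critical regularity of the maps and sets reached by
incompressible Sobolev flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a converse to the logarithmic regularity estimates for flows of
divergence free Sobolev fields. A volume and orientation preserving map which
is $C^{1,\alpha}$ off a closed null set, with singularities of logarithmic size
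in $L^{p,1}$, is exactly the time one flow of a $W^{1,p}$ field. For the
continuity equation, we bound from both sides the cost of carrying a cube onto
an arbitrary measurable set, and we find the critical Sobolev exponent of every
set. The answer involves the $p$-capacity and is strictly more restrictive than
logarithmic Sobolev regularity. For $p>d$ and gradients in $L^{p,1}$, the two
bounds agree up to constants.
\end{abstract}

\noindent{\bf MSC subject classifications:} 34A12, 35Q49, 37C10, 37D25, 76F25.

\section{Introduction}
Let $d\ge2$ and $1<p<\infty$. By a {\em field} we mean a divergence free
$u\in L^1([0,1],W^{1,p}(\R^d))$ that vanishes outside a bounded set. By the
theory of DiPerna and Lions \cite{DL}, later extended to $BV$ by Ambrosio
\cite{Am}, a field has a unique measure preserving flow
\begin{equation}
\partial_tX(t,x)=u(t,X(t,x)),\qquad X(0,x)=x,
\end{equation}
and this flow carries the unique bounded solution of
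\begin{equation}
\partial_t\rho+\dv(\rho\,u)=0,\qquad \rho(0,\cdot)=\rho^0.\label{ce}
\end{equation}
We say that $u$ {\em generates} the map $T=X(1,\cdot)$.

The basic regularity estimate is due to Crippa and De Lellis \cite{CD}. Let $M$
be the maximal operator and $g(x)=C\int_0^1M|\nabla u|(t,X(t,x))\,dt$. Then
$g\in L^p$ and, for $x,y$ outside a null set,
\begin{equation}
e^{-g(x)-g(y)}\le\frac{|T(x)-T(y)|}{|x-y|}\le e^{g(x)+g(y)}.\label{cdl}
\end{equation}
Correspondingly, solutions of \eqref{ce} with $\rho^0\in BV\cap L^\infty$ keep
a derivative of logarithmic order \cite{Le,BN}:
\begin{equation}
\int_{|h|<1/3}\|\rho(1,\cdot+h)-\rho(1,\cdot)\|_{L^2}^2\,
\log^{p-1}(1/|h|)\,\frac{dh}{|h|^d}<\infty.\label{logsob}
\end{equation}

Jabin \cite{Ja} asked whether something better should be expected, and built an
$H^1$ field whose flow is not Sobolev. Alberti, Crippa and Mazzucato
\cite{ACM2} showed that all fractional Sobolev regularity can be lost, and
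Bru\`e and Nguyen \cite{BN} that the power of the logarithm in \eqref{logsob}
is optimal. These results exhibit particular flows that are as rough as the
estimates permit. They do not say {\em which} maps and {\em which} densities
are produced by Sobolev fields. That inverse question is the subject of this
article.

Let $Q_0=[0,1]^d$. A {\em rearrangement} of a cube $Q$ is a measure preserving
bijection of $\R^d$, up to null sets, equal to the identity outside $Q$. We use
the Lorentz norm $\|f\|_{p,1}=\int_0^\infty|\{|f|>s\}|^{1/p}\,ds\ge\|f\|_p$ and
the costs
\[
K_p(T)=\inf\int_0^1\|\nabla u\|_p\,dt,\qquad
K_{p,1}(T)=\inf\int_0^1\|\nabla u\|_{p,1}\,dt.
\]
The infima are over the fields generating $T$, and $\inf\emptyset=\infty$.

\begin{defi}
Fix $0<\alpha<1$ and let $T$ be a rearrangement of $Q_0$. A radius
$r\in(0,1/4]$ is {\em admissible} at $x\in Q_0$ if $T$ agrees a.e.\ on $B(x,r)$
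with a $C^{1,\alpha}$ map satisfying there
\[
\det DT=1,\qquad |DT|\le r^{-1/4},\qquad [DT]_\alpha\le r^{-1}.
\]
We let $g_T(x)\in[\log4,\infty]$ be the infimum of $\log(1/r)$ over the
admissible radii.
\end{defi}
Here $|\cdot|$ is the operator norm. The exponent $1/4$ only serves to make
$g_T$ subadditive.

\begin{theorem}\label{thmaps}
Every rearrangement $T$ of $Q_0$ with $g_T\in L^{p,1}(Q_0)$ is generated by a
field $u$ with
\[
\int_0^1\|\nabla u\|_{p,1}\,dt\le C\,\|g_T\|_{p,1}.
\]
Here $C=C(d,p,\alpha)$, and $u$ is supported in a concentric dilate
$\Lambda Q_0$, with $\Lambda=\Lambda(d)$.
\end{theorem}

\begin{remark}
Suppose that $T$ is $C^{1,\alpha}$ with Jacobian one off a closed set $\Sigma$,
that the $r$-neighborhood of $\Sigma$ has measure $O(r^a)$ for some $a>0$, and
that the local norms of $T$ grow at most like a power of
$1/\dist(\cdot,\Sigma)$. These are singularities of the kind studied by Katok
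and Strelcyn \cite{KS}. Then $g_T$ has exponential tails, so the theorem applies
for every $p<\infty$. A permutation of the cubes of side $2^{-n}$ costs $O(n)$,
and a diffeomorphism costs $O(\log(2+\|T\|_{C^{1,\alpha}}))$.
\end{remark}

\begin{remark}
Unlike $g$ in \eqref{cdl}, the function $g_T$ controls $T$ on a whole ball and
at order $1+\alpha$. Some strengthening is necessary: Section \ref{secdust}
gives a map that satisfies \eqref{cdl} with $g\in L^p$, is a translation on
each of countably many pieces, and is generated by no field.
\end{remark}

For the continuity equation we need no assumption on the target. Given a
measurable $E\subset Q_0$, let $E^0=[0,|E|^{1/d}]^d$. Let $K_p(E)$ and
$K_{p,1}(E)$ be the least costs of the fields for which \eqref{ce} leads from
$\rho^0=1_{E^0}$ to $\rho(1,\cdot)=1_E$. A {\em level $j$ cube} is a dyadic
cube of side $2^{-j}$. Its minority fraction is
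\[
f_Q=\min(|E\cap Q|,|Q\setminus E|)/|Q|,
\]
and $Q$ is {\em mixed} if $f_Q>0$. Set $\varphi_p(0)=0$ and, for $0<s\le1/2$,
\[
\varphi_p(s)=s^{1-p/d}\ \ (p<d),\qquad
\varphi_d(s)=\log^{1-d}(1/s),\qquad
\varphi_p(s)=1\ \ (p>d).
\]
This is the order of the $p$-capacity of a ball of volume $s$ in a unit cube.
Summing over the level $j$ cubes, define
\[
F_j=\sum_Q\varphi_p(f_Q)\,|Q|,\qquad
W_j=\sup_{0<s\le1/2}\varphi_p(s)\sum_{f_Q\ge s}|Q|,\qquad
P_j=\sum_{f_Q>0}|Q|.
\]
Thus $W_j$ is the weak version of $F_j$, and $F_j=W_j=P_j$ when $p>d$.

\begin{theorem}\label{thsets}
There is $C=C(d,p)$ such that every measurable $E\subset Q_0$ satisfies
\begin{equation}
C^{-1}\sup_{j\ge1}\,j\,W_j^{1/p}\ \le\ 1+K_p(E)\ \le\
C\Big(1+\sum_{j\ge0}F_j^{1/p}\Big).\label{allp}
\end{equation}
If $p>d$, then moreover
\begin{equation}
C^{-1}\sum_{j\ge0}P_j^{1/p}\ \le\ 1+K_{p,1}(E)\ \le\
C\Big(1+\sum_{j\ge0}P_j^{1/p}\Big).\label{exact}
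\end{equation}
\end{theorem}

\begin{remark}\label{remdist}
Let $\partial E$ be the support of the distribution $\nabla1_E$, with $|E|>0$.
By \eqref{exact}, for $p>d$ the set $E$ is reached with
$\nabla u\in L^1_tL^{p,1}_x$ {\em if and only if}
$\log\dist(\cdot,\partial E)\in L^{p,1}(Q_0)$.
\end{remark}

\begin{remark}\label{remdust}
The lower bound does not follow from \eqref{logsob}. For every $p$ there are
sets which satisfy \eqref{logsob} and cannot be reached. For $p\ge d$, which
includes $H^1$ fields in the plane, they can even have finite perimeter.
\end{remark}

Both sides of \eqref{allp} put the threshold at $F_j\sim j^{-p}$. This
determines the supremum of the exponents for which a given set is reached. We
write $F_j^{(q)}$ for $F_j$ computed with the exponent $q$.

\begin{corollary}\label{corcrit}
Let $1<p\le\infty$. Then $K_q(E)<\infty$ for all $1<q<p$ if and only if
$\sup_jj^qF_j^{(q)}<\infty$ for all $1<q<p$.
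\end{corollary}

Bru\`e, Colombo and Johansson \cite{BCJ1,BCJ2} related Lyapunov exponents,
entropy and mixing for time periodic Sobolev fields. Theorem \ref{thmaps} shows
that for a smooth system the Lyapunov exponent is, up to constants, the cost
per iterate.

\begin{corollary}\label{corlyap}
Let $T$ be a volume preserving $C^{1,\alpha}$ diffeomorphism of $\R^d$, equal
to the identity outside $Q_0$, and let $\lambda=\lim_n\frac1n\log|DT^n|$. Then,
with $C=C(d,p,\alpha)$,
\[
C^{-1}\|\lambda\|_{p,1}\le\lim_{n\to\infty}\frac{K_{p,1}(T^n)}n
\le C\,\|\lambda\|_{p,1}.
\]
Moreover $K_p(T^n)=o(n)$ if and only if $T$ has zero metric entropy on $Q_0$.
\end{corollary}

The closest earlier constructions come from mixing. In the square, Yao and
Zlato\v s \cite{YZ} un-mix a set with features of size $2^{-n}$, up to an error
$\kappa$, at cost $C\kappa^{-1+1/p}n^{2-1/p}$. They also reach arbitrary sets
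exactly, but with a bound in $W^{s,p}$, $s<1/p$. Exact rotations of squares and
a baker type map are realized in \cite{YZ,EZ} for $p<(3+\sqrt5)/2$. The
pinching example of \cite{ACM1} changes the topology of one particular set with
a field in every $W^{1,p}$, $p<\infty$. Permutations of cubes are a standard
tool for $L^2$ and $BV$ fields \cite{Sh,BZ}, which may slip along interfaces.
Such slips are not available here. They also change the answer: Bou-Rabee and
Cooperman \cite{BC} use them to mix at sublogarithmic cost when $p=1$.

Several ingredients are borrowed. Our lower bounds rest on forms of the one
sided estimate of Caravenna and Crippa \cite{CC} and of the asymmetric
Lusin--Lipschitz inequality of Bru\`e, Colombo and De Lellis \cite{BCD}. The
construction uses the switching network of Bene\v s \cite{Be}, the perfect
shuffle \cite{St}, a Jacobian correction in the spirit of \cite{DM}, and
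commutators, as in the study of groups of homeomorphisms \cite{An}. The low
cost of moving small cubes when $p<d$ is exploited in \cite{Ku}.

\section{Outline of the construction and proof of Theorem \ref{thmaps}}
\subsection{Main steps of the construction}
The idea is to undo $T$ exactly on most of the cube, to gather what remains
into a small corner, and to start again in that corner.

Fix $q=6p$. In Sections 2 to 4, $K(T)$ is the infimum of
$\int_0^1\|\nabla u\|_q\,dt$ over the fields that generate $T$ and are
supported in $\Lambda Q_0$. Here $\Lambda$ is an odd integer, large enough for
the finitely many model flows below. We put
\[
\|T\|_*=K(T)+\|g_T\|_{L^q(Q_0)}.
\]
Constants $C$ depend on $d,p,\alpha$, and constants $C_\eps$ may also depend on
$\eps$. The {\em copy} of $T$ in a cube $Q$ is its conjugate by the homothety
from $Q_0$ onto $Q$. A {\em patchwork} of level $n$ is a product of copies of
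rearrangements $T_Q$ of $Q_0$ in the level $n$ cubes $Q\subset Q_0$.
Permutations of cubes always act by translations. We use five elementary facts.

\smallskip
{\bf (a) Group structure.} Costs are subadditive under composition and
invariant under inversion. After a change of time, the norm of $\nabla u(t)$
can be taken constant in $t$.

\smallskip
{\bf (b) Closure.} Suppose that $T_k\to T$ in measure, and that the $T_k$ are
generated by fields supported in one cube, with cost at most $A$ in one of our
norms. Then the same holds for $T$. Indeed, by (a) a subsequence of the fields
converges weakly-$*$ in $L^\infty_tW^{1,p}_x$, and the cost is lower
semicontinuous. Under such convergence the flows converge in measure, by the
stability theorem \cite[Theorem II.7]{DL}.

\smallskip
{\bf (c) Patchworks.} The copy of $T$ in $Q$ costs $|Q|^{1/q}K(T)$. Split the
level $n$ cubes into $\Lambda^d$ classes within which the cubes $\Lambda Q$ do
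not overlap, and treat the cubes of a class simultaneously. A patchwork $T$
therefore satisfies
\begin{equation}
K(T)\le C\Big(\sum_Q|Q|\,K(T_Q)^q\Big)^{1/q}.\label{patch}
\end{equation}
The same holds with any other exponent in place of $q$.

\smallskip
{\bf (d) Cutoff.} Let $V\in C^{1,\alpha}$ be divergence free on a convex
neighborhood of $0$. The antisymmetric matrix
\[
\Omega_{ij}(x)=\int_0^1s^{d-2}\big(V_i(sx)\,x_j-V_j(sx)\,x_i\big)\,ds
\]
satisfies $\sum_j\partial_j\Omega_{ij}=V_i$. For a smooth cutoff $\chi$ in that
neighborhood,
\begin{equation}
u=\chi V+\Omega\,\nabla\chi\label{cutoff}
\end{equation}
is divergence free and $C^{1,\alpha}$, and equals $V$ where $\chi=1$. In
particular a box can be moved along any path of volume preserving affine maps,
by a Lipschitz field supported as close to the moving box as we wish.

\smallskip
{\bf (e) Properties of $g_T$.} A radius smaller than an admissible one is
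admissible. Let $r$ be admissible for $T$ at $x$, and $s$ for $S$ at $T(x)$.
Then $T(B(x,rs))\subset B(T(x),s)$, and on $B(x,rs)$ we have
$|D(ST)|\le(rs)^{-1/4}$ and
\[
[D(ST)]_\alpha\le s^{-1}r^{-(1+\alpha)/4}+s^{-1/4}r^{-1}
\le(rs)^{-1}\big(r^{1/2}+s^{3/4}\big)\le(rs)^{-1}.
\]
Hence
\begin{equation}
g_{ST}\le g_S\circ T+g_T,\qquad \|ST\|_*\le\|S\|_*+\|T\|_*.\label{subadd}
\end{equation}
If $R$ is the copy of $T$ in $[0,\mu]^d$, $\mu\le1$, then
$g_T(x)\le g_R(\mu x)$. If $T$ is a patchwork of level $n\ge1$ and $x\in Q$
corresponds to $z\in Q_0$, then
\[
g_T(x)\le n\log2+g_{T_Q}(z)+\log(1/\dist(z,\partial Q_0)).
\]
Together with \eqref{patch}, this gives
$\|T\|_*\le C(n+\max_Q\|T_Q\|_*)$.

\medskip
One step of the construction is summarized as follows.

\begin{prop}\label{step}
Let $\mu=2^{-k}$ with $k\ge1$, let $\eps=2^{-d-3}\mu^d$ and $n\ge1$. Let $R$ be
a rearrangement of $Q_0$ with $|\{g_R>n\}|\le\eps$. Then there are
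rearrangements $U,V$ of $Q_0$ such that $URV$ is a rearrangement of $[0,\mu]^d$
and
\[
\|U\|_*+\|V\|_*\le C\,\eps^{-1/q}\,n+C_\eps.
\]
\end{prop}

It follows from three lemmas, which deal in turn with positions, with
derivatives, and with the nonlinear remainder. For $2\le i\le d$, let $\beta_i$
be the baker's map of $Q_0$ in the variables $x_1,x_i$:
\[
(x_1,x_i)\mapsto\big(2x_1-b,\ (x_i+b)/2\big),\qquad b=\lfloor2x_1\rfloor.
\]
Its derivative is a constant diagonal matrix $D_i$.

\begin{lemma}\label{lemcut}
We have $\|\beta_i^{\pm1}\|_*\le C$. Every permutation $\pi$ of the level $n$
cubes of $Q_0$, $n\ge1$, satisfies $\|\pi\|_*\le Cn$.
\end{lemma}

\begin{lemma}\label{lemlin}
For $A\in SL_d(\R)$ and $0<\eps<1$, there is a rearrangement $G$ of $Q_0$ with
$\|G\|_*\le C\log|A|+C_\eps$, and with $DG=A$ in $Q_0$ outside a set of measure
$\eps$.
\end{lemma}

\begin{lemma}\label{lemnl}
For $0<\eps<1/8$ there is $\eta_0>0$ with the following property. If
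$\psi:Q_0\to\R^d$ satisfies $\det D\psi=1$ and
$\|\psi-\id\|_{C^{1,\alpha}}\le\eta_0$, then there is a rearrangement $\Psi$ of
$Q_0$ with $\|\Psi\|_*\le C$ and $\psi\circ\Psi=\id$ on $[2\eps,1-2\eps]^d$.
\end{lemma}

\subsection{From Lemmas \ref{lemcut}, \ref{lemlin} and \ref{lemnl} to
Prop.\ \ref{step}}
Let $\eta$ be a small multiple of $\eta_0(\eps)$.

We first correct the derivative. At a point $x$ with $g_R(x)\le n$, the radius
$e^{-2n}$ is admissible and $|DR(x)^{-1}|\le e^{dn/2}$. We can therefore choose
$n_1\le Cn+C_\eps$ so that, on each level $n_1$ cube $Q$ containing such a
point $x_Q$, the map $R$ is $C^{1,\alpha}$ and
\[
|DR\,A_Q-I|\le\eta,\qquad A_Q=DR(x_Q)^{-1}.
\]
Let $G$ be the patchwork which, in each of these cubes, is given by Lemma
\ref{lemlin} for $A_Q$, and which is the identity in the other cubes. Then
$\|G\|_*\le Cn+C_\eps$. The map $R_1=RG$ satisfies $|DR_1-I|\le\eta$ outside a
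set of measure $2\eps$. By \eqref{subadd} and Chebyshev's inequality,
\[
g_{R_1}\le n':=n+\eps^{-1/q}\|G\|_*
\]
outside another set of measure $2\eps$.

We next correct the nonlinear part. Take $n_2\le Cn'+C_\eps$, and call a level
$n_2$ cube {\em good} if it contains a point where both of the last two
inequalities hold. The good cubes have total volume at least $1-4\eps$. If
$n_2$ is large enough, then on each good cube $Q$, rescaled to unit size, $R_1$
is within $C\eta$ of a translation in the $C^{1,\alpha}$ norm. Choose
$n_3=n_2+C_\eps$ with $2^{n_2-n_3}\le\min(\eta,\eps)$. The translation vector
$b_Q$ can then be taken in $2^{-n_3}\Z^d$.

Apply Lemma \ref{lemnl} to $R_1-b_Q$ in each good cube. We obtain a patchwork
$\Psi$ with $\|\Psi\|_*\le Cn_2$ such that
\[
R_1\Psi(x)=x+b_Q\qquad\mbox{on }Q'.
\]
Here $Q'$ is $Q$ with a layer of relative width $2\eps$ removed. It is a union
of level $n_3$ cubes.

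Finally we correct the positions. Since $R_1\Psi$ is a rearrangement of $Q_0$,
the cubes $Q'+b_Q$ lie in $Q_0$ and do not overlap. Hence some permutation
$\pi$ of the level $n_3$ cubes agrees with $R_1\Psi$ on $\bigcup Q'$, and
$\pi^{-1}R_1\Psi$ is the identity there. The rest of $Q_0$ is a union of level
$n_3$ cubes of volume at most $4\eps+4d\eps\le\mu^d$. Let $\pi'$ be a
permutation which sends it into $[0,\mu]^d$. The maps
\[
U=\pi'\pi^{-1},\qquad V=G\,\Psi\,\pi'^{-1}
\]
have the required property. Their size is bounded by Lemma \ref{lemcut} and
\eqref{subadd}, since $n_3\le C\eps^{-1/q}n+C_\eps$.

\subsection{From Prop.\ \ref{step} to Theorem \ref{thmaps}}
Let $v=\mu^d$, so that $v$ and $\eps$ are comparable. The value of $\mu$ is
fixed below. We define rearrangements $T_m$ of $Q_0$, starting from $T_0=T$,
together with nonnegative functions $\gamma_m,h_m$ on $Q_0$ such that
\begin{equation}
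g_{T_m}\le\gamma_m+h_m,\qquad
|\{\gamma_m>s\}|\le v^{-m}\,|\{g_T>s\}|\quad\mbox{for all }s.\label{induc}
\end{equation}
Initially $\gamma_0=g_T$ and $h_0=0$. Let $a_m\ge1$ be the least number with
$|\{g_T>a_m\}|\le\eps v^m/2$, and put
\[
n_m=a_m+(2/\eps)^{1/q}\|h_m\|_q.
\]
By \eqref{induc}, $|\{g_{T_m}>n_m\}|\le\eps$. Prop.\ \ref{step} gives $U_m$ and
$V_m$ such that $U_mT_mV_m$ is the copy in $[0,\mu]^d$ of a rearrangement
$T_{m+1}$. By (e), \eqref{induc} holds at rank $m+1$ with
\[
\gamma_{m+1}(x)=\gamma_m(V_m(\mu x)),\quad
h_{m+1}(x)=\big(h_m\circ V_m+g_{V_m}+g_{U_m}\circ T_mV_m\big)(\mu x).
\]
Moreover $\|h_{m+1}\|_q\le v^{-1/q}(\|h_m\|_q+\|U_m\|_*+\|V_m\|_*)$. Therefore
\[
n_{m+1}\le a_{m+1}+C\,\eps^{-3/q}\,n_m+C_\eps.
\]
The constant $C$ does not depend on $\eps$, and $3/q=1/(2p)$. We can thus fix
$\mu$ so that $C\eps^{-3/q}v^{1/p}\le1/2$. From now on $\eps$ is a constant.
Since $|\{g_T>s\}|>\eps v^m/2$ for $s<a_m$, we get
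\[
\sum_mv^{m/p}n_m\le C+C\sum_mv^{m/p}a_m
=C+C\int_0^\infty\sum_{m:\,a_m>s}v^{m/p}\,ds\le C\,\|g_T\|_{p,1}.
\]

Denote by $\tilde U_m,\tilde V_m,\tilde T_m$ the copies of $U_m,V_m,T_m$ in
$[0,\mu^m]^d$. Then
\[
T=\tilde U_0^{-1}\cdots\tilde U_{m-1}^{-1}\;\tilde T_m\;
\tilde V_{m-1}^{-1}\cdots\tilde V_0^{-1}.
\]
Removing the factor $\tilde T_m$ changes this product on a set of measure at
most $v^m$. The factors $\tilde U_k$ and $\tilde V_k$ are generated by fields
supported in a cube of volume $\Lambda^dv^k$, with $L^q$ cost at most
$Cv^{k/q}n_k$. On a set of measure $w$ one has
$\|f\|_{p,1}\le Cw^{1/p-1/q}\|f\|_q$. Hence their $L^{p,1}$ cost is at most
$Cv^{k/p}n_k$. Letting $m\to\infty$ and using (b) proves Theorem \ref{thmaps}.

\subsection{From Theorem \ref{thmaps} to Corollary \ref{corlyap}}
The sequence $K_{p,1}(T^n)$ is finite and subadditive, so the limit exists. By
the subadditive ergodic theorem, $\frac1n\log|DT^n|\to\lambda$ a.e.\ and
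boundedly, hence in $L^{p,1}$.

Apply \eqref{cdl} to a field generating $T^n$. At the density points of the
sublevel sets of $g$, it gives $\log|DT^n|\le2g$ a.e. Since $M$ is bounded on
$L^p$ and on $L^{p,1}$,
\[
\|\lambda\|_p\le C\lim K_p(T^n)/n,\qquad
\|\lambda\|_{p,1}\le C\lim K_{p,1}(T^n)/n.
\]

Conversely, fix $k$ and $x$. Let $S=T^k$, $b=[DS]_\alpha$,
$l_i=2|DS(S^ix)|\ge2$ and $\Pi=l_0\cdots l_{m-1}$. Take $r>0$ with
$b\,(r\Pi)^\alpha\le1$. By induction on $i<m$, the image $S^i(B(x,r))$ lies in
$B(S^ix,r\,l_0\cdots l_{i-1})$, and $|DS|\le l_i$ on that ball. On $B(x,r)$ we
thus have $|DS^m|\le\Pi$ and $[DS^m]_\alpha\le mb\,\Pi^2\le b\,\Pi^3$. It
follows that $g_{S^m}(x)\le4\log\Pi+C_{k,T}$. Theorem \ref{thmaps} gives
\[
K_{p,1}(T^{km})\le Cm\,\big\|\log(2|DT^k|)\big\|_{L^{p,1}(Q_0)}+C_{k,T}.
\]
Divide by $km$, and let $m\to\infty$ and then $k\to\infty$. This proves the
upper bound. Finally, by Pesin's formula \cite{Pe}, the entropy is the integral
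of the sum of the positive Lyapunov exponents. It vanishes exactly when
$\lambda=0$ a.e.

\bigskip
$\bullet$ {\bf Final remarks.} The space $L^{p,1}$ appears because the stages
of the construction are run one after the other. We do not prove that
$g_T\in L^p$ is enough for $K_p(T)<\infty$, nor do we treat $\alpha=0$. Thus
Theorem \ref{thmaps} is not a description of all Sobolev flows. For sets, an
exact criterion at a fixed exponent is obtained only in \eqref{exact}. The
bounds \eqref{allp} leave open the sets for which $j^pF_j$ is comparable to a
power of $\log j$ in a bounded range of powers.

\section{The cutting part: Proof of Lemma \ref{lemcut}}
Nothing in this section depends on the value of $q\in(1,\infty)$. The bounds on
$g_T$ in the lemma are immediate, so only the costs have to be estimated.

\subsection{The basic exchange}
Let $\sigma$ exchange $Q_0$ and $Q_0+4e_1$. We show that $\sigma$ has finite
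cost by expressing it through Lipschitz flows and very small copies of itself.

Let $H=[-L,L]^d$, with $L=L(d)$ a large integer. A map is {\em regular} if it is
generated by a field which is supported in $H$ and Lipschitz in $x$, uniformly
in $t$. A {\em batch} is a product of $n$ copies of $\sigma$ under maps
$x\mapsto a_i+\eta x$, where the cubes $a_i+\eta H$ are disjoint and contained
in $H$. Its {\em weight} is $n\eta^d$.

\smallskip
{\em Moving separated cubes.} Given $a\in\R^d$ and $\eta\le1/8$, call
{\em sites} the cubes $a+4\eta z+[0,\eta]^d$, $z\in\Z^d$. Any ordered family of
distinct sites in $H/2$ can be translated onto any other such family, of the
same length, by a regular map.

There are spare sites in $\frac34H$, so it is enough to move one cube to a
vacant site. Shift it by $(2\eta,\dots,2\eta)$, move it parallel to the axes
through the shifted lattice, and shift it back. It stays at distance at least
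$\eta$ from the other occupied sites, and (d) applies.

In particular there is $c_0(d)>0$ with the following property. A product of $n$
disjoint exchanges of sites in $H/2$, with $n\eta^d\le c_0$, is conjugate by a
regular map to a batch of weight $n\eta^d$. Indeed there is room in $H/4$ for
$n$ points $a_i\in a+4L\eta\Z^d$.

\smallskip
{\em Half turns.} Given a box centered at the origin, there is a Lipschitz flow,
supported in any prescribed neighborhood of the box, which acts on the box as
$(x_1,x_2)\mapsto(-x_1,-x_2)$. To see this, take a norm $N$ on $\R^2$, smooth
away from $0$, whose unit ball is slightly larger than the base rectangle.
Consider the planar field
\[
\chi_1(x_3,\dots,x_d)\;\chi_2(N(x_1,x_2))\;\nabla^\perp N^2(x_1,x_2),
\]
with cutoffs $\chi_1,\chi_2$. It is divergence free and Lipschitz. Where
$\chi_1=\chi_2=1$, all orbits have the same period, by homogeneity. Since $N$
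is even, the map at half that period is $-\id$ in the plane.

\smallskip
{\em A double exchange.} Let $\delta\le2^{-5}$ be a power of $2$. Let
$A\subset Q_0$ be a level $3$ cube and $A'=A+(\frac18+\delta)e_1$. Perform a
half turn of the convex hull of $A\cup A'$, and then half turns of $A$ and of
$A'$. This gives a regular map $\Phi$ which exchanges $A$ and $A'$ by
translations, and which is the identity outside the $\delta$-neighborhood of
$A\cup A'$ for the sup norm.

Let $Z$ be that neighborhood with $A\cup A'$ removed. It is a union of dyadic
cubes of side $\delta$, and $|Z|\le C\delta$. We can write $\Phi=\tau Y$, where
$\tau$ is the exchange of $A$ and $A'$, and $Y$ is the restriction of $\Phi$ to
$Z$, extended by the identity. Let $\bar\Phi=\bar\tau\bar Y$ be the conjugate
of $\Phi$ by the translation of vector $e_2$, and let $S$ exchange $Z$ and
$Z+e_2$. Then $S\Phi S=\tau\bar Y$. The unwanted factor cancels:
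\begin{equation}
\tau\bar\tau=S\,\Phi\,S\,\bar\Phi^{-1}.\label{comm}
\end{equation}
Sort the small cubes of $Z$ according to their position modulo $4\delta\Z^d$.
For small $\delta$, this writes $S$ as a product of $4^d$ regular conjugates of
batches, each of weight at most $C\delta$.

\smallskip
{\em The recursion.} Sort the level $3$ cubes of $Q_0$ modulo $\frac12\Z^d$.
Each class has $2^d$ elements, which we group in pairs. Thus $\sigma$ is a
product of $8^d/2$ maps, each made of two exchanges among four sites with
$\eta=1/8$. Each of these maps is conjugate to some $\tau\bar\tau$ by a regular
map: move the four cubes to $A$, $A+e_1/2$, $A+e_2$, $A+e_1/2+e_2$, and then
slide the second and the fourth along $e_1$.

By \eqref{comm}, $\sigma$ is therefore a word in regular maps and $J=32^d$
batches of weight at most $C\delta$. The number $J$ does not depend on
$\delta$. Fix $\delta$ with $J(C\delta)^{1/q}\le1/2$.

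Let $\sigma_0=\id$. Let $\sigma_{k+1}$ be the same word, with $\sigma$ replaced
by $\sigma_k$ in every batch. By induction, each $\sigma_k$ is generated by a
field supported in $H$. The copies in one batch have disjoint supports and can
be run simultaneously. The costs $\kappa_k$ of these fields, and the errors,
satisfy
\[
\kappa_{k+1}\le C_\delta+\tfrac12\,\kappa_k,\qquad
|\{\sigma_{k+1}\ne\sigma\}|\le JC\delta\,|\{\sigma_k\ne\sigma\}|
\le\tfrac12\,|\{\sigma_k\ne\sigma\}|.
\]
The second bound holds because all factors are measure preserving bijections.
By (b), $\sigma$ is generated by a field supported in $H$, with finite cost.

\subsection{The baker's map}\label{secbaker}
The exchange of two disjoint closed cubes of the same level is conjugate, by a
Lipschitz flow, to a rescaled $\sigma$. Adjacent cubes are exchanged through a
third one. Hence every permutation of finitely many cubes of one level has
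finite cost.

Call a rearrangement of $Q_0$ {\em of type $D$} if, on each cube of some level,
it has the form $x\mapsto Dx+b$ with $b$ a dyadic vector. Two maps of type
$D_i$ differ by a permutation of cubes. So if one of them has finite cost, then
all of them do, and so do their inverses.

Take two level $2$ cubes $C_1$ and $C_2=C_1+e_1/2$ in $Q_0$. Let $B$ be a half
of $C_1$ in the direction $x_1$, and $B'$ the corresponding half of $C_2$ in the
direction $x_i$. Consider the involution which sends $B$ onto $B'$ by the
affine map with linear part $D_i$. It is conjugate to the exchange of $B$ with
a distant dyadic translate $B''$. Indeed, by (d), some Lipschitz flow fixes $B$
and maps $B''$ affinely onto $B'$, with linear part $D_i$.

Compose the two involutions obtained in this way with the exchange of $C_1$ and
$C_2$. The result is the copy of $\beta_i$ in $C_1$ and of $\beta_i^{-1}$ in
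$C_2$. Conjugate it by a Lipschitz flow which fixes $C_1$ and gives $C_2$ a
quarter turn in the $(x_1,x_i)$ plane. The derivative is now $D_i$ on both
cubes. The product over all pairs $(C_1,C_2)$ is of type $D_i$. Hence
$K(\beta_i^{\pm1})<\infty$.

\subsection{Arbitrary permutations}
A level $n$ cube is labeled by $N=nd$ binary digits, namely the first $n$
digits of each coordinate. We use the theorem of Bene\v s \cite{Be}: for any
ordering of the digits, every permutation of $\{0,1\}^N$ is a product
\begin{equation}
\pi_1\pi_2\cdots\pi_N\,\pi'_{N-1}\cdots\pi'_1,\label{benes}
\end{equation}
where $\pi_k$ and $\pi'_k$ modify only the $k$-th digit, in a way that may
depend on all the others.

A permutation which modifies only the last digit of $x_1$ permutes the children
of each level $n-1$ cube. By \eqref{patch}, it costs at most $C$.

To bring other digits to that position, write $x_1=0.a_1a_2\ldots$ and
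$x_i=0.c_1c_2\ldots$ Apply $\beta_i$. Then apply the inverse baker's map,
rescaled, in each dyadic box of side $2^{-n}$ in $x_i$ and of side $2^{1-n}$ in
the other directions. This second map is a patchwork of level $n-1$ of one
fixed map of type $D_i^{-1}$, so it costs at most $C$. The composition $S_i$
restores all the digits beyond rank $n$, and acts on the labels by
\[
(a_1,\dots,a_n;\ c_1,\dots,c_n)\mapsto
(a_2,\dots,a_n,c_n;\ a_1,c_1,\dots,c_{n-1}).
\]
This is a cyclic shift of these $2n$ positions, and $K(S_i)\le C$.

A permutation which modifies one digit of $x_1$ or $x_i$ thus has the form
$S_i^{-l}\pi S_i^l$. Here $0\le l<2n$ depends only on the position of that
digit, and $\pi$ modifies only the last digit of $x_1$. Order the digits as
follows: those of $x_1$ and $x_2$ by increasing $l$, then those of $x_3$ by
increasing $l$, and so on. In \eqref{benes} the powers of the $S_i$ then
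telescope. There remain at most $Cn$ factors, each of cost at most $C$. This
proves Lemma \ref{lemcut}.

\section{The local corrections: Proof of Lemmas \ref{lemlin} and \ref{lemnl}}
\subsection{The linear part}
Suppose that $G$ and $G'$ have derivatives $A$ and $A'$ outside sets of measure
$\eps$. Then $GG'$ has derivative $AA'$ outside a set of measure $2\eps$. By
\eqref{subadd}, it is enough to write $A$ as a product of a bounded number of
matrices for which Lemma \ref{lemlin} holds.

The matrices $D_i^{\pm k}$ are realized exactly by $\beta_i^{\pm k}$, and
$\|\beta_i^{\pm k}\|_*\le Ck$.

A rotation is $e^W$ with $W$ antisymmetric and $|W|\le\pi$. Choose finitely many
disjoint balls in $Q_0$ that cover all but $\eps/2$ of its volume. In a ball of
center $c$, use the field $\chi(|x-c|)\,W(x-c)$, where $\chi=1$ except near the
boundary of the ball. The resulting map $G$ has derivative $e^W$ outside a set
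of measure $\eps$, and $\|G\|_*\le C_\eps$.

By the singular value decomposition, $A$ is a product of two rotations and of
$d-1$ positive diagonal matrices. The one of index $i\ge2$ acts in the
$(x_1,x_i)$ plane, has determinant one, and has norm at most $|A|^d$. Let $k$
be the least integer with $4^k\ge|A|^d$, and let $O_\theta$ be the rotation of
angle $\theta$ in that plane. As $\theta$ goes from $0$ to $\pi/2$, the norm of
$D_i^kO_\theta D_i^{-k}$ goes from $1$ to $4^k$. Two matrices of $SL_2(\R)$ with
the same norm differ by rotations on the left and on the right. So each
diagonal factor is a product of three rotations, $D_i^k$ and $D_i^{-k}$. This
proves Lemma \ref{lemlin}.

\subsection{The nonlinear part}
Write $Q^s=[s,1-s]^d$ and $\psi=\id+f$. Write also
$\det(I+B)=1+\operatorname{tr}B+\mathcal N(B)$, where the polynomial
$\mathcal N$ has only terms of degree at least two. Then
$\dv f=-\mathcal N(Df)$.

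Let $\chi$ be a cutoff in the interior of $Q_0$, equal to $1$ on $Q^{\eps/4}$.
By the Schauder estimates for the Newtonian potential,
$F\mapsto\nabla\Delta^{-1}(\chi F)$ is bounded from $C^{0,\alpha}(Q_0)$ to
$C^{1,\alpha}(Q_0)$. For small $\eta_0$ and $t\in[0,1]$, the equation
\[
w_t=\nabla\Delta^{-1}\Big(\chi\,\big[t\,\mathcal N(Df)
-\mathcal N(t\,Df+Dw_t)\big]\Big)
\]
therefore has a unique solution with $\|w_t\|_{C^{1,\alpha}}\le\eta_0$, by
contraction. By the implicit function theorem, $w_t$ is $C^1$ in $t$ and
$\|\partial_tw_t\|_{C^{1,\alpha}}\le C_\eps\eta_0^2$. By uniqueness,
$w_0=w_1=0$.

The maps $\psi_t=\id+tf+w_t$ join $\id$ to $\psi$, and $\det D\psi_t=1$ on
$Q^{\eps/4}$. They are $C^{1,\alpha}$ close to the identity, so
$\psi_t(Q^{\eps/4})\supset Q^{\eps/2}$. On $Q^{\eps/2}$, the velocity
$V_t=(\partial_t\psi_t)\circ\psi_t^{-1}$ is divergence free, with
$C^{1,\alpha}$ norm at most $C_\eps\eta_0$.

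Cut it off by \eqref{cutoff}, with the origin at the center of the cube and a
cutoff equal to $1$ on $Q^{3\eps/4}$. For $x\in Q^\eps$ the curve $\psi_t(x)$
stays in $Q^{3\eps/4}$. Hence the new field generates a map equal to $\psi$ on
$Q^\eps$. Let $\Psi$ be the inverse of that map. For small $\eta_0$ we have
$K(\Psi)\le1$ and $\|\Psi-\id\|_{C^{1,\alpha}}\le\eps$. Then
$\Psi(Q^{2\eps})\subset Q^\eps$, which proves Lemma \ref{lemnl}.

\section{The continuity equation: Proof of Theorem \ref{thsets}}
\subsection{The lower bounds}
Reversing time, we consider a field $u$ whose flow $X_t$ sends $E$ to $E^0$ at
time one. Let $h=|\nabla u|$ and
$\ell(y)=\log_+(1/\dist(X_1y,\partial E^0))$. Note that $\|\ell\|_{p,1}\le C$.

Suppose that $x,y$ lie in the same level $j$ cube and that exactly one of them
is in $E$. Then $|X_1x-X_1y|\ge\dist(X_1y,\partial E^0)$. By Gronwall's lemma,
for a.e.\ such pair,
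\begin{equation}
j\log2\le C+\ell(y)
+\int_0^1\frac{|u(t,X_tx)-u(t,X_ty)|}{|X_tx-X_ty|}\,dt.\label{pair}
\end{equation}

{\em The case $p>d$.} Take $d<p_0<p$. Morrey's inequality gives
\[
|u(x)-u(y)|\le C\,|x-y|\,(Mh^{p_0}(y))^{1/p_0}.
\]
The operator $h\mapsto(Mh^{p_0})^{1/p_0}$ is bounded on $L^p$ and, by
interpolation, on $L^{p,1}$. By \eqref{pair}, the function
\[
G(y)=C+\ell(y)+C\int_0^1(Mh^{p_0})^{1/p_0}(t,X_ty)\,dt
\]
is at least $j\log2$ a.e.\ on the mixed cubes of level $j$. Its norm in
$L^p(Q_0)$ or $L^{p,1}(Q_0)$ is at most $C$ plus $C$ times the corresponding
cost. Since $P_j\le|\{G\ge j\log2\}\cap Q_0|$, both lower bounds follow.

\smallskip
{\em The case $p\le d$.} Fix $0<s\le1/2$. For a.e.\ $x,y$, with $r=|x-y|$, one
has the potential estimate
\[
|u(x)-u(y)|\le C\int_{B(x,2r)}\frac{h(z)\,dz}{|x-z|^{d-1}}
+C\int_{B(y,2r)}\frac{h(z)\,dz}{|y-z|^{d-1}}.
\]
The second integral is at most $Cr\,Mh(y)$. In the first one, the region
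$|x-z|<s^{1/d}r$ contributes at most $Cs^{1/d}r\,Mh(x)$. On the remaining
region we use H\"older's inequality, with
\[
\|h\|_{L^p(B(y,3r))}\le Cr^{d/p}(Mh^p(y))^{1/p},\qquad
\big\||z|^{1-d}\big\|_{L^{p'}(s^{1/d}r<|z|<2r)}
\le C\,\frac{r^{1-d/p}}{\varphi_p(s)^{1/p}}.
\]
Altogether
\begin{equation}
\frac{|u(x)-u(y)|}{|x-y|}\le C\,s^{1/d}Mh(x)
+C\,\varphi_p(s)^{-1/p}\,(Mh^p(y))^{1/p}.\label{asym}
\end{equation}

Let $\mathcal U$ be the union of the level $j$ cubes with $f_Q\ge s$. Define a
measure $\nu$ on pairs as follows. Each such cube $Q$ receives the mass $|Q|$.
Within it, $x$ is uniform in the smaller of $Q\cap E$ and $Q\setminus E$, and
$y$ is independent and uniform in the other. The total mass is $|\mathcal U|$.
The marginal of $x$ has density at most $1/s$, and that of $y$ at most $2$.

Insert \eqref{asym} in \eqref{pair} and take the norm in weak $L^p(\nu)$, which
is normable since $p>1$. The operator $h\mapsto(Mh^p)^{1/p}$ maps $L^p$ to weak
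$L^p$, and $X_t$ preserves the measure. Therefore
\[
j\,|\mathcal U|^{1/p}\le C+C\big(s^{1/d-1/p}+\varphi_p(s)^{-1/p}\big)
\int_0^1\|h\|_p\,dt.
\]
Both $1$ and $s^{1/d-1/p}$ are at most $C\varphi_p(s)^{-1/p}$. Taking the
supremum over $s$ gives the lower bound in \eqref{allp}.

\subsection{The upper bound for $p>d$}
The next lemma holds for every $1<p<\infty$.

\begin{lemma}\label{lemmatch}
Let $E,E'\subset Q_0$ have the same measure, and let
\[
\Sigma=\sum_j\big(P_j(E)+P_j(E')\big)^{1/p}<\infty.
\]
Then some rearrangement of $Q_0$ sends $E$ to $E'$ and is generated by a field
supported in $\Lambda Q_0$, with $L^{p,1}$ cost at most $C(1+\Sigma)$.
\end{lemma}

{\bf Proof.} For $j=0,1,\dots$ in turn, consider the level $j$ cubes that are
contained in $E$, up to a null set, and in no cube already matched. Consider
the same family for $E'$. Match as many cubes of the two families as possible,
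by translations.

After this step one family is exhausted. On that side the unmatched part lies
in mixed cubes, and on the other side it has the same measure. This measure is
therefore at most $P_j(E)+P_j(E')$. Doing the same for the complements defines a
rearrangement $T$ with $T(E)=E'$.

If $x$ has been matched by step $j$ and is at distance at least $4^{-j}$ from
the faces of the level $j$ cubes, then $g_T(x)\le(j+1)\log4$. Hence
\[
|\{g_T>(j+1)\log4\}|\le2P_j(E)+2P_j(E')+2d\,2^{-j}.
\]
Theorem \ref{thmaps} concludes the proof. \hfill$\square$

\medskip
Since $P_j(E^0)\le d\,2^{-j}$, the upper bounds of Theorem \ref{thsets} follow
when $p>d$.

\subsection{The upper bound for $p\le d$}
We first check that two level $k$ cubes of $Q_0$, of side $r=2^{-k}$, can be
exchanged at an $L^p$ cost of at most
\begin{equation}
C\,\varphi_p(r^d)^{1/p}.\label{far}
\end{equation}
If their centers are within $20dr$, there are finitely many configurations up
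to scaling. By Section \ref{secbaker} the cost is then at most $Cr^{d/p}$.

Otherwise, translate the first cube toward the second at unit speed, until the
distance $\varrho$ between the centers equals $10dr$. Use \eqref{cutoff} with a
constant $V$, with the origin at the moving center, and with a radial cutoff
equal to $1$ for $|x|\le dr$. Then
$|\nabla u|\le C(|\nabla\chi|+|x|\,|D^2\chi|)$.

For $p<d$, take $\chi=0$ for $|x|\ge2dr$. This gives
$\|\nabla u\|_p\le Cr^{d/p-1}$. For $p=d$, take for $\chi$ a fixed smooth
function of $\log(|x|/dr)/\log(\varrho/2dr)$ that vanishes for
$|x|\ge\varrho/2$. This gives
$\|\nabla u\|_d\le C\log^{1/d-1}(\varrho/r)$. In both cases the second cube does
not move, and the integral in $\varrho$ is bounded by \eqref{far}.

Finally, move the first cube onto the nearest level $k$ cube, exchange the two
cubes, and undo the Lipschitz flow. The result is exactly the desired exchange.

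\smallskip
Next we introduce a normal form. Number the $2^d$ children of a dyadic cube $Q$
lexicographically, starting from the lower corner, and iterate. This gives
a.e.\ point of $Q$ an address in $[0,1]$, written in base $2^d$. The
{\em segment} $I(Q,\theta)$ is the set of points with address less than
$\theta$. It has measure $\theta|Q|$ and at most one mixed cube at each level.
If $\theta\le2^{-kd}$, it is a segment of the lower corner subcube of relative
side $2^{-k}$. The symmetry about the center of $Q$ maps it to the complement of
$I(Q,1-\theta)$.

\begin{lemma}\label{lemsplit}
Let $p\le d$. Assign to the children $c$ of $Q_0$ numbers $\theta_c\in[0,1]$
with mean $\theta$, and let $f=\min(\theta,1-\theta)$. Then some rearrangement
of $Q_0$ sends $I(Q_0,\theta)$ to $\bigcup_cI(c,\theta_c)$ and is generated by a
field supported in $\Lambda Q_0$, with $L^p$ cost at most
$C\varphi_p(f)^{1/p}$.
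\end{lemma}

{\bf Proof.} By symmetry we may assume that $0<\theta=f$. Both sets satisfy
$P_j\le2^d2^{-jd}$. If $f>2^{-2d}$, Lemma \ref{lemmatch} therefore applies
directly.

Otherwise let $k\ge2$ be the largest integer with $f\le2^{-kd}$. Each
$I(c,\theta_c)$ has measure at most $f$, so it is a segment of the level $k$
cube at the lower corner of $c$. One of these $2^d$ cubes is a child of
$Q'=[0,2^{1-k}]^d$. Exchange the others with the remaining children of $Q'$. By
\eqref{far}, this costs at most $C\varphi_p(f)^{1/p}$.

We now have a union of $2^d$ segments inside $Q'$, and $I(Q_0,f)$ is a segment
of $Q'$. Lemma \ref{lemmatch}, rescaled to $Q'$, sends one to the other at cost
$C|Q'|^{1/p}\le C\varphi_p(f)^{1/p}$. Reversing time gives the
lemma. \hfill$\square$

\medskip
Let $E_j$ be the union of the segments $I(Q,|E\cap Q|/|Q|)$ over the level $j$
cubes. By Lemma \ref{lemmatch}, $E^0$ is carried to $E_0$ at bounded cost. By
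Lemma \ref{lemsplit} and \eqref{patch} with exponent $p$, the set $E_j$ is
carried to $E_{j+1}$ at cost $CF_j^{1/p}$.

If $\sum F_j^{1/p}<\infty$, run these fields on consecutive time intervals
accumulating at $t=1$. Their concatenation is a field with the cost stated in
\eqref{allp}. Its flow is continuous in time, in measure, and $1_{E_j}\to1_E$ in
$L^1$. Hence it carries $E^0$ to $E$. This completes the proof of Theorem
\ref{thsets}.

\subsection{Consequences and examples}\label{secdust}
{\em Proof of Corollary \ref{corcrit}.} Fix an exponent $q$, and group the
level $j$ cubes according to the dyadic size of $\varphi_q(f_Q)$. Each group
contributes at most $2W_j$ to $F_j^{(q)}$, where $W_j$ is computed with the
exponent $q$. The cubes with $\varphi_q(f_Q)\le j^{-q}$ contribute at most
$j^{-q}$ in total. Hence, for $j\ge2$,
\[
F_j^{(q)}\le C\,W_j\log j+j^{-q}.
\]
Moreover $\varphi_{q'}\le C\varphi_q$ for $q'<q$. If $K_q(E)<\infty$, then
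\eqref{allp} gives $F_j^{(q')}\le C_Ej^{-q}\log j$, so that $j^{q'}F_j^{(q')}$ is
bounded. Conversely, if $j^qF_j^{(q)}$ is bounded, then
$\sum_j(F_j^{(q')})^{1/q'}<\infty$, and so $K_{q'}(E)<\infty$.

\smallskip
{\em Proof of Remark \ref{remdist}.} Every mixed cube meets $\partial E$.
Conversely, $\partial E$ is contained in the union of the mixed cubes of level
$j$ and of the faces of the level $j$ cubes. Therefore, in $Q_0$,
\[
P_j\le\big|\{\dist(\cdot,\partial E)\le\sqrt d\,2^{-j}\}\big|,\qquad
\big|\{\dist(\cdot,\partial E)<4^{-j}\}\big|\le P_j+C\,2^{-j}.
\]
The remark now follows from \eqref{exact}.

\smallskip
{\em Proof of Remark \ref{remdust}.} Let $j$ run over the large powers of $2$.
In every level $j$ cube $Q\subset[1/2,1]^d$, select the dyadic corner subcube of
volume $s_j|Q|$. Let $E$ be the union of all the selected cubes. We assume
$\sum s_j\le1/4$. Then $E$ fills at most half of $Q$ for at least half of these
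cubes $Q$, and so $W_j\ge c\,\varphi_p(s_j)$.

For $p<d$, take $s_j$ comparable to $j^{-a}$, with $p<a<dp/(d-p)$. Then
$j^pW_j$ is unbounded, so $E$ cannot be reached. On the other hand,
\[
\|1_E(\cdot+h)-1_E\|_1\le C\sum_j\min(s_j,2^j|h|)\le C\log^{-a}(1/|h|),
\]
so \eqref{logsob} holds for $1_E$.

For $p\ge d$, take $s_j=2^{-2dj}$. The perimeter of $E$ is at most
$C\sum2^js_j^{1-1/d}<\infty$. But $W_j\ge c\,j^{1-d}$, and again $E$ cannot be
reached.

In both cases, list the maximal selected cubes by decreasing size and pack
translates of them in the order of addresses. They fill the segment
$I(Q_0,|E|)\subset[0,1/2]^d$. Let $T$ exchange each cube with its translate.
Then \eqref{cdl} holds with $g=C+\log(1/\dist(\cdot,\partial Q))$ on each
exchanged cube $Q$, and $g=0$ elsewhere. Moreover
$\|g\|_p^p\le C\sum j^ps_j<\infty$. Since $T$ sends a reachable set onto $E$, no
field generates $T$.

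\end{document}
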